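\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMAP}{Theorem A'}
\newtheorem*{THMBP}{Theorem B'}
\newtheorem*{THMC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Level spacings for algebraic frequencies: a short proof]{Level spacing statistics for harmonic oscillators with algebraic frequencies: a short proof}
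\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 81Q50, 11J13, 11J71, 11R27}
\keywords{Quantum harmonic oscillator, level spacings, Three Gap Theorem, Dirichlet's unit theorem}

\begin{abstract}
Consider a quantum harmonic oscillator whose frequencies, divided by one of them, form a basis of a number field. Haynes and Roeder proved that the spacings between its energy levels in a window at height $\E$ can be rescaled to lie in one finite set, and that their distribution is asymptotically quasiperiodic in $\log\E$. They proved the same for ratios of neighboring spacings and for words of consecutive spacings. We give a short proof of all of these results, and of the corresponding results on the fractional parts of a linear form. Its only inputs are the Minkowski embedding and Dirichlet's unit theorem. The proof also gives the error term $\cO(1/\E)$, and it uses just one angle for each complex place of the field.
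\end{abstract}

\maketitle

\section{Introduction}

The spacings between the energy levels of a harmonic oscillator depend on the arithmetic of its frequencies. When the ratios of the frequencies, together with $1$, form a basis of a number field, their behavior at high energy is described by a theorem of Haynes and Roeder \cite{HR}. The purpose of this paper is to give a simpler proof of that theorem.

The theorem can be read as a statement about spectra or as a higher dimensional relative of the Three Gap Theorem. We give both forms, and then compare our argument with earlier ones.

\subsection{Physical Perspective}\label{sub.phys}
After an affine change of the energy scale, the levels of a $(d+1)$-dimensional quantum harmonic oscillator are the numbers
\[
\varepsilon=m_0+m_1\omega_1+\cdots+m_d\omega_d,\qquad m_0,\ldots,m_d\in\ZZ_{\ge0},
\]
where $\omega_1,\ldots,\omega_d>0$ are the ratios of frequencies. By the \emph{spacings at energy $\E$} we mean the differences between consecutive levels in the window $[\E,\E+1)$.

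Berry and Tabor \cite{BT} observed that oscillators do not display the Poisson statistics expected of integrable systems. For $d=1$, Bleher showed that a generic ratio of frequencies has no limiting spacing distribution \cite{B2}, and he computed the asymptotics for the golden mean \cite{B1}. Bleher, Homma, Ji, Roeder and Shen \cite{BHJRS} treated the quadratic and cubic fields with one fundamental unit. The general number field was settled in \cite{HR}.

Throughout the paper we assume that $d\ge1$ and that
\[
1,\omega_1,\ldots,\omega_d\in\RR\quad\text{form a $\QQ$-basis of a number field }\Phi.
\]
Let $\Phi$ have $r_1$ real embeddings and $r_2$ pairs of complex embeddings. The unit group $\ZZ_\Phi^\times$ of its ring of integers has rank $r=r_1+r_2-1$. We put $k=r_2$, so that $k+r=d$. Given angles $\bm\theta\in\RR^k$ and rates $\bm\beta\in\RR^r$, we write
\[
Z=\TT^k\times[0,1]^r,\qquad \bm z(t)=\big(\bm\theta\log t,\ \{\bm\beta\log t\}\big)\in Z,
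\]
where $\TT=\RR/\ZZ$ and fractional parts are taken in each coordinate. One choice of $\bm\theta$ and $\bm\beta$, made in Section~\ref{sec.prelim}, serves for all of the theorems below. For a finite set $I$, let $P(I)$ be the simplex of probability vectors indexed by $I$. Proportions are considered only when there is at least one object to count.

\begin{THMA}
There are a finite set $\cS\subset\Phi$ and factors $u(\E)>1$ with the following properties.
\begin{itemize}
\item[(1)] {\bf Uniform Labeling:} If $\E>1$ and $\delta$ is a spacing at energy $\E$, then $u(\E)\delta\in\cS$.
\item[(2)] {\bf Quasiperiodicity:} There is a Lipschitz function $g:Z\to P(\cS)$ such that, for each $s\in\cS$, the proportion of spacings with $u(\E)\delta=s$ is $g_s(\bm z(\E))+\cO(1/\E)$.
\end{itemize}
\end{THMA}

Ratios of neighboring spacings, a statistic introduced by Oganesyan and Huse \cite{OH}, need no rescaling.

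\begin{THMB}
There is a finite set $\cR\subset\Phi$ with the following properties.
\begin{itemize}
\item[(1)] {\bf Uniform Set of Ratios:} At every energy $\E>1$, the ratio of each spacing to the preceding one lies in $\cR$.
\item[(2)] {\bf Quasiperiodicity:} There is a Lipschitz function $h:Z\to P(\cR)$ such that, for each $\rho\in\cR$, the proportion of these ratios equal to $\rho$ is $h_\rho(\bm z(\E))+\cO(1/\E)$.
\end{itemize}
\end{THMB}

\subsection{Mathematical Perspective}
Now let $\bm\omega=(\omega_1,\ldots,\omega_d)$ have entries of any sign. Fix a bounded convex set $R\subset\RR^d$ with non-empty interior, and for $t\ge1$ put $M(t)=tR\cap\ZZ^d$. List the fractional parts $\{\bm n\cdot\bm\omega\}$, for $\bm n\in M(t)$, as $y_1(t)<\cdots<y_{|M(t)|}(t)$. The \emph{spacings at scale $t$} are
\[
\delta_i(t)=y_{i+1}(t)-y_i(t),\qquad 1\le i<|M(t)|.
\]

For $d=1$ the spacings take at most three values, by the Three Gap Theorem (see \cite{MS} for a proof and its history). For $d\ge2$ the number of values is unbounded in $t$ for almost every $\bm\omega$ \cite{HM}. Boshernitzan and Dyson showed that it is bounded when $\bm\omega$ is badly approximable, which includes our case. Proofs of their result appear in \cite{BHJRS,HM}, and an extension to systems of linear forms appears in \cite{BR}. The main theorem of \cite{HR} identifies the values and says how often each one occurs.

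\begin{THMAP}
There are a finite set $\cS\subset\Phi$ and units $u(t)\in\ZZ_\Phi^\times$ with the following properties.
\begin{itemize}
\item[(1)] {\bf Uniform Labeling:} We have $u(t)\delta_i(t)\in\cS$ for all $t\ge1$ and all $i$.
\item[(2)] {\bf Quasiperiodicity:} Let $p_s(t)$ be the proportion of indices $i$ with $u(t)\delta_i(t)=s$. There is a Lipschitz function $g:Z\to P(\cS)$ such that
\[
(p_s(t))_{s\in\cS}=g\big(\bm\theta\log t,\{\bm\beta\log t\}\big)+\cO(1/t).
\]
\end{itemize}
\end{THMAP}

\begin{THMBP}
There is a finite set $\cR\subset\Phi$ with the following properties.
\begin{itemize}
\item[(1)] {\bf Uniform Set of Ratios:} We have $\delta_i(t)/\delta_{i-1}(t)\in\cR$ for all $t\ge1$ and all $i\ge2$.
\item[(2)] {\bf Quasiperiodicity:} Let $p_\rho(t)$ be the proportion of these ratios equal to $\rho$. There is a Lipschitz function $h:Z\to P(\cR)$ such that
\[
(p_\rho(t))_{\rho\in\cR}=h\big(\bm\theta\log t,\{\bm\beta\log t\}\big)+\cO(1/t).
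\]
\end{itemize}
\end{THMBP}

\begin{remark}
The statements in \cite{HR} allow any $k\le d+1$ and an error $\cO(\alpha^{\log t})$ for some $0<\alpha<1$. Ours are those statements with $k=r_2$ and $\alpha=1/e$. In particular, totally real fields need no angles.
\end{remark}

We know of no earlier proof of Theorem A' other than the original one. That proof has three parts, and we replace each of them.
\begin{itemize}
\item[(a)] The coordinates of $u(t)^{-1}$ are estimated in \cite{HR} by constructing commuting matrix logarithms and controlling their Jordan blocks with Diophantine bounds. We take logarithms of numbers instead. One real linear system gives both $\bm\theta$ and $\bm\beta$, and it leads to an exact formula for all conjugates of $u(t)$.
\item[(b)] The spacings are bounded in \cite{HR} using Perron's theorem and a transference theorem. We use neither. The unit $u(t)$ supplies a short basis of the relevant lattice, and we round coordinates in that basis.
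\item[(c)] Proportions are converted to volumes in \cite{HR} by adapting three propositions of \cite{BHJRS}: a partition formula, a lattice point count by inclusion--exclusion, and a Lipschitz estimate. These must be adapted again for words. We use a single observation, that a small displacement carries few points into or out of $R$. It gives the count and the Lipschitz estimate together, for spacings, ratios and words alike.
\end{itemize}

Several ingredients are borrowed. The form of $u(t)$, as a product of units with exponents $\lfloor\beta_j\log t\rfloor$, comes from \cite{HR}. The idea of comparing proportions with volumes of pieces of $R$ comes from \cite{BHJRS}, and these pieces are the acceptance domains of the theory of cut and project sets (see \cite{HKSW}). Reading the coordinates of a unit from its conjugates goes back at least to Peck \cite{Peck}. It is used, with units that preserve a given module, in \cite{DH,DFH,Hay}. The lattice in Section~\ref{sec.label}, and the device of covering space with it at a second scale, are taken from \cite{MS} and \cite[Section 2]{HM}. No result from these papers is assumed.

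\subsection{Plan for the paper}
Section~\ref{sec.prelim} constructs the units $u(t)$ and contains all of the number theory. Parts (1) and (2) of Theorem A' are proved in Sections~\ref{sec.label} and~\ref{sec.qp}. Section~\ref{sec.words} proves Theorem C, on words of consecutive spacings, and deduces Theorems B', A and B. Section~\ref{sec.example} illustrates the construction for cubic fields.

\section{Notation and preliminary results}\label{sec.prelim}

Implied constants may depend on $\bm\omega$, on $R$ and on other fixed data, but never on $t$. We write $|\cdot|$ for the Euclidean norm of a vector. Put $\omega_0=1$ and
\[
\Lambda=\ZZ\omega_0+\cdots+\ZZ\omega_d,\qquad
\bm m(n_0\omega_0+\cdots+n_d\omega_d)=(n_1,\ldots,n_d).
\]
We work with the periodic set
\[
X(t)=\{x\in\Lambda:\bm m(x)\in tR\}\subset\RR,
\]
and only with scales $t\ge 1$ at which it is non-empty. For every $a\in\RR$, the map $\bm m$ is a bijection from $X(t)\cap[a,a+1)$ to $M(t)$. The points of $X(t)$ in $[0,1)$ are the $y_i(t)$. A \emph{gap} is a difference between consecutive points of $X(t)$, so every spacing is a gap.

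Let $V=\RR^{r_1}\times\CC^{r_2}$, with multiplication and $\exp$ acting coordinatewise. Let $\sigma=(\sigma_1,\ldots,\sigma_{r_1+r_2}):\Phi\to V$ be the Minkowski embedding, with $\sigma_1$ the inclusion $\Phi\subset\RR$. We use two textbook facts \cite[Chapter 2, Sections 3 and 4]{BS}.
\begin{itemize}
\item The vectors $\sigma(\omega_0),\ldots,\sigma(\omega_d)$ are an $\RR$-basis of $V$. Hence there is an $\RR$-linear map $L:V\to\RR^d$ with $\bm m(x)=L(\sigma(x))$ for all $x\in\Lambda$.
\item (Dirichlet's unit theorem.) There are $\epsilon_1,\ldots,\epsilon_r\in\ZZ_\Phi^\times$ for which the $r$ vectors \[(\log|\sigma_1(\epsilon_j)|,\ldots,\log|\sigma_{r_1+r_2}(\epsilon_j)|)\] are a basis of the hyperplane
\[
H=\{\bm x\in\RR^{r_1+r_2}:x_1+\cdots+x_{r_1}+2x_{r_1+1}+\cdots+2x_{r_1+r_2}=0\}.
\]
\end{itemize}

\begin{proposition}\label{prop.units}
There are $\bm\theta\in\RR^k$, $\bm\beta\in\RR^r$, positive units $u(t)\in\ZZ_\Phi^\times$, and Lipschitz maps $\bm v_s:Z\to\RR^d$ for $s\in\Lambda$, with $\bm v_0=\bm0$, such that for all $t\ge1$:
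\begin{itemize}
\item[(i)] $u(t)\Lambda=\Lambda$;
\item[(ii)] $u(t)/t^d$ is bounded above and below by positive constants;
\item[(iii)] $\bm m(s/u(t))=t\,\bm v_s(\bm z(t))+\cO(1)$ for each fixed $s\in\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $q\ge1$ with $q\ZZ_\Phi\subset\Lambda\subset q^{-1}\ZZ_\Phi$. The ring $\ZZ_\Phi/q^2\ZZ_\Phi$ is finite. So, after replacing each $\epsilon_j$ by a suitable even power, we may assume that $\epsilon_j\equiv1\pmod{q^2}$ and that $\epsilon_j$ is positive in every real embedding. The congruence gives $(\epsilon_j^{\pm1}-1)\Lambda\subset q\ZZ_\Phi\subset\Lambda$, and therefore $\epsilon_j\Lambda=\Lambda$. Positivity lets us write $\sigma(\epsilon_j)=\exp\lambda_j$ with $\lambda_j\in V$.

For $\bm\psi\in\RR^k$ put $\iota(\bm\psi)=(0,\ldots,0,2\pi i\psi_1,\ldots,2\pi i\psi_k)\in V$. The real parts of the $\lambda_j$ span $H$, which contains $(-d,1,\ldots,1)$ because $r_1+2r_2=d+1$. Hence we can solve
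\begin{equation}\label{eq.system}
(-d,1,\ldots,1)=\iota(\bm\theta)+\beta_1\lambda_1+\cdots+\beta_r\lambda_r,
\end{equation}
by first choosing $\bm\beta$ to match the real parts and then $\bm\theta$ to match the imaginary parts. Define
\[
u(t)^{-1}=\prod_{j=1}^r\epsilon_j^{\lfloor\beta_j\log t\rfloor},\qquad
b(\bm\psi,\bm\xi)=\exp\Big(-\iota(\bm\psi)-\sum_{j=1}^r\xi_j\lambda_j\Big).
\]
Then (i) holds. The map $b$ is smooth and $\ZZ^k$-periodic in $\bm\psi$, so it is bounded and Lipschitz on $Z$. Multiplying \eqref{eq.system} by $\log t$ and exponentiating gives the identity
\begin{equation}\label{eq.exact}
\sigma\big(u(t)^{-1}\big)=(t^{-d},t,\ldots,t)\,b(\bm z(t)).
\end{equation}
Its first coordinate is (ii), since the first coordinate of $b$ is the exponential of a bounded real number. Finally, put
\[
\bm v_s(\bm z)=L\big((0,1,\ldots,1)\,b(\bm z)\,\sigma(s)\big).
\]
Multiply \eqref{eq.exact} by $\sigma(s)$ and apply $L$. The first coordinate contributes $\cO(t^{-d})$, and the others contribute $t\,\bm v_s(\bm z(t))$. This proves (iii).
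\end{proof}

In Sections \ref{sec.label}--\ref{sec.words} we use nothing about $u(t)>0$ and $\bm z(t)\in Z$ beyond (i)--(iii). We also fix a closed ball contained in $R$, with center $\bm c$ and radius $\kappa>0$.

\section{Proof of Part (1) of Theorem A' (Uniform Labeling)}\label{sec.label}

For $x\in\Lambda$ put $\pi_t(x)=(t^dx,\ \bm m(x)/t)\in\RR\times\RR^d$. The vectors $\pi_t(\omega_0),\ldots,\pi_t(\omega_d)$ form a triangular matrix of determinant $1$, so $\pi_t(\Lambda)$ is a lattice of covolume $1$. By (i), another basis of this lattice is
\[
\bm a_j(t)=\pi_t\big(\omega_j/u(t)\big),\qquad 0\le j\le d.
\]
By (ii) and (iii) there is a constant $C$ such that, for all $t\ge1$,
\begin{equation}\label{eq.basis}
|\bm a_0(t)|+\cdots+|\bm a_d(t)|\le C,\qquad \det\big(\bm a_0(t),\ldots,\bm a_d(t)\big)=\pm1.
\end{equation}

We first show that every gap of $X(t)$ is $\cO(t^{-d})$. Put $T=\kappa t/C$. If $T<1$, then every gap is at most $1<T^{-d}$. Otherwise take any $a\in\RR$, expand the point $(T^da,\ t\bm c/T)$ in the basis $\bm a_j(T)$, and round the coefficients to integers. By \eqref{eq.basis} this produces $x\in\Lambda$ with $\pi_T(x)$ within distance $C$ of that point. Thus
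\[
|x-a|\le CT^{-d}\qquad\text{and}\qquad|\bm m(x)-t\bm c|\le CT=\kappa t.
\]
The second inequality shows that $x\in X(t)$. Since $a$ was arbitrary, every gap is at most $2CT^{-d}=\cO(t^{-d})$.

Now let $\delta$ be a gap of $X(t)$. We have $\delta=\cO(t^{-d})$ and $\bm m(\delta)\in tR-tR$, so $\pi_t(\delta)=\cO(1)$. By (i) we can write $u(t)\delta=\sum_jn_j\omega_j$ with $n_j\in\ZZ$, and then $\pi_t(\delta)=\sum_jn_j\bm a_j(t)$. Cramer's rule and \eqref{eq.basis} give $n_j=\cO(1)$. Therefore
\[
\cS=\{u(t)\delta:\ t\ge1,\ \delta\text{ a gap of }X(t)\}
\]
is a finite set of positive elements of $\Lambda$. \qed

\section{Proof of Part (2) of Theorem A' (Quasiperiodicity)}\label{sec.qp}

\subsection{Small displacements}
The following lemma is our only use of convexity.

\begin{lemma}\label{lem.layer}
For $0<\eta\le\kappa$ there is a set $N_\eta\subset\RR^d$ of volume $\cO(\eta)$ such that, if $\bm y\notin N_\eta$ and $|\bm y'-\bm y|\le\eta$, then $\bm y$ and $\bm y'$ are both in $R$ or both outside $R$.
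\end{lemma}

\begin{proof}
Translate so that $\bm c=\bm0$, and put $\mu=\eta/\kappa$ and $N_\eta=(1+\mu)R\setminus(1-\mu)R$. Its volume is $((1+\mu)^d-(1-\mu)^d)\vol R=\cO(\eta)$. Note that $\pm(\bm y'-\bm y)\in\mu R$. If one of the two points is in $R$, then $\bm y\in R+\mu R=(1+\mu)R$. Since $\bm y\notin N_\eta$, this forces $\bm y\in(1-\mu)R$. Both points then lie in $(1-\mu)R+\mu R=R$.
\end{proof}

\subsection{Frequencies of patterns}
Fix a finite set $F\subset\Lambda$. The \emph{pattern} of a point $x\in X(t)$ is the set
\[
\{s\in F:\ x+s/u(t)\in X(t)\}.
\]
It depends only on $x$ modulo $1$. For $A\subset F$, let $n_A(t)$ be the number of points of $X(t)$, modulo $1$, whose pattern is $A$. The continuous counterpart of this count is
\[
\Omega_A(\bm z)=\big\{\bm y\in R:\ \{s\in F:\bm y+\bm v_s(\bm z)\in R\}=A\big\},\qquad
G_A(\bm z)=\frac{\vol\Omega_A(\bm z)}{\vol R}.
\]
For each $\bm z\in Z$ the sets $\Omega_A(\bm z)$ partition $R$, so $(G_A(\bm z))_{A\subset F}$ is a probability vector.

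\begin{proposition}\label{prop.patterns}
Each $G_A$ is Lipschitz on $Z$, and
\[
\frac{n_A(t)}{|M(t)|}=G_A(\bm z(t))+\cO(1/t).
\]
\end{proposition}

\begin{proof}
Put $F_0=F\cup\{0\}$. Whether $\bm y$ belongs to $\Omega_A(\bm z)$ is decided by testing which of the points
\begin{equation}\label{eq.points}
\bm y+\bm v_s(\bm z),\qquad s\in F_0,
\end{equation}
lie in $R$. By Lemma~\ref{lem.layer}, moving each of these points by at most $\eta\le\kappa$ does not affect the outcome, unless $\bm y$ lies in $\bigcup_{s\in F_0}(N_\eta-\bm v_s(\bm z))$. This exceptional set has volume $\cO(\eta)$. We apply this observation twice. Both claims compare numbers in $[0,1]$, so in each case we may assume that $\eta\le\kappa$.

First, replacing $\bm z$ by $\bm z'$ moves the points \eqref{eq.points} by at most $\eta=\cO(\operatorname{dist}(\bm z,\bm z'))$. Hence $G_A$ is Lipschitz.

Second, for $\bm y\in\RR^d$ let $x=\lfloor t\bm y\rfloor\cdot\bm\omega\in\Lambda$, with the integer part taken in each coordinate. Let $\Omega'$ be the set of $\bm y$ for which $x$ lies in $X(t)$ and has pattern $A$. This set is a disjoint union of $n_A(t)$ cubes of side $1/t$. By (i) we have $x+s/u(t)\in\Lambda$ for $s\in F_0$. So $x+s/u(t)$ lies in $X(t)$ exactly when $R$ contains the point
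\[
\frac{\bm m(x+s/u(t))}{t}=\frac{\lfloor t\bm y\rfloor}{t}+\frac{\bm m(s/u(t))}{t}
=\bm y+\bm v_s(\bm z(t))+\cO(1/t),
\]
where the last step is (iii). Thus $\Omega'$ is defined by the same test as $\Omega_A(\bm z(t))$, with the points \eqref{eq.points} moved by at most $\eta=\cO(1/t)$. It follows that
\[
t^{-d}n_A(t)=\vol\Omega'=\vol\Omega_A(\bm z(t))+\cO(1/t).
\]
Summing over $A$ gives $t^{-d}|M(t)|=\vol R+\cO(1/t)$. Dividing completes the proof.
\end{proof}

\subsection{From patterns to spacings}
Take $F=\cS$. If $\delta$ is the gap following $x\in X(t)$, then $u(t)\delta$ is the least element of the pattern of $x$. In particular the empty pattern never occurs, and we may declare $\min\emptyset$ to be any fixed element of $\cS$. Put
\[
g_s=\sum_{A\subset\cS,\ \min A=s}G_A.
\]
Then $g$ is a Lipschitz map from $Z$ to $P(\cS)$. By Proposition~\ref{prop.patterns}, the proportion of the points $y_i(t)$ followed by the gap $s/u(t)$ is $g_s(\bm z(t))+\cO(1/t)$. To obtain $p_s(t)$ we discard the last point, which changes the proportion by $\cO(1/|M(t)|)=\cO(t^{-d})$. \qed

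\section{Quasiperiodicity of finite words and proofs of Theorems B', A and B}\label{sec.words}

Fix $l\ge1$. If $x_0<x_1<\cdots<x_l$ are consecutive points of $X(t)$, then their \emph{word} is
\[
\big(u(t)(x_1-x_0),\ \ldots,\ u(t)(x_l-x_{l-1})\big)\in\cS^l.
\]
The case $a=0$ of the next result gives Theorem C of \cite{HR}.

\begin{THMC}
There is a Lipschitz function $f:Z\to P(\cS^l)$ with the following property. Among the runs of $l+1$ consecutive points of $X(t)\cap[a,a+1)$, the proportion with word $w\in\cS^l$ is
\[
f_w\big(\bm\theta\log t,\{\bm\beta\log t\}\big)+\cO(1/t),
\]
uniformly in $a\in\RR$.
\end{THMC}

\begin{proof}
Let $F$ be the set of sums of at least one and at most $l$ elements of $\cS$, with repetition allowed. The numbers $u(t)(x_i-x_0)$, for $1\le i\le l$, lie in $F$. They are the $l$ smallest elements of the pattern of $x_0$, because the points $x_i$ are consecutive and the elements of $F$ are positive. So the pattern of $x_0$ determines the word, by a rule that does not depend on $t$. Extend this rule arbitrarily to a map $W$ from all subsets of $F$ to $\cS^l$, and put $f_w=\sum_{W(A)=w}G_A$. Now apply Proposition~\ref{prop.patterns}. Discarding the last $l$ choices of $x_0$ in the window changes the proportions by $\cO(t^{-d})$.
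\end{proof}

\begin{proof}[Proof of Theorem B']
Take $\cR=\{s'/s:s,s'\in\cS\}$. Apply Theorem C with $l=2$ and $a=0$, and put $h_\rho=\sum_{s'/s=\rho}f_{(s,s')}$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Take $R=\{\bm y\in[0,\infty)^d:\bm y\cdot\bm\omega<1\}$. A number $m_0+\bm n\cdot\bm\omega\in[\E,\E+1)$, with $m_0\in\ZZ$ and $\bm n\in\ZZ_{\ge0}^d$, has $m_0\ge0$ if and only if $\bm n\cdot\bm\omega<\E+1$. So the levels in the window are exactly the points of $X(\E+1)\cap[\E,\E+1)$.

Put $t'=\max(1,t-1)$. Since $|t-t'|\le1$ and each $\bm v_s$ is bounded, properties (i)--(iii) remain true when $u(t)$ and $\bm z(t)$ are replaced by $u(t')$ and $\bm z(t')$. Hence so do Section~\ref{sec.label} and Theorem C, possibly with a different set $\cS$. At $t=\E+1$ the new unit and the new point of $Z$ are $u(\E)$ and $\bm z(\E)$. Taking $a=\E$ and $l=1$ gives Theorem A, and taking $l=2$ gives Theorem B as above. By (ii), we can arrange that $u(\E)>1$ by multiplying $u(\E)$ and $\cS$ by one large integer.
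\end{proof}

\section{Worked example: cubic fields}\label{sec.example}

We first return to the totally real example of \cite[Section 6]{HR}. Let $\alpha_1<\alpha_2<\alpha_3$ be the roots of $Q(x)=x^3-7x^2+14x-7$, and let $\bm\omega=(\alpha_1,\alpha_1^2)$. The two independent units used there lie in the ring $\Lambda=\ZZ[\alpha_1]$, so we can take their squares:
\[
\epsilon_1=(2-4\alpha_1+\alpha_1^2)^2,\qquad\epsilon_2=(-5+5\alpha_1-\alpha_1^2)^2.
\]
Equation \eqref{eq.system} gives $\bm\beta\approx(0.9804,-0.3503)$. There are no angles, whereas the construction in \cite{HR} uses two. Lagrange interpolation gives $L$, and with it
\[
\bm v_s(\bm\xi)=\sum_{j=2}^3\frac{\sigma_j(s)\,\sigma_j(\epsilon_1)^{-\xi_1}\sigma_j(\epsilon_2)^{-\xi_2}}{Q'(\alpha_j)}\,(\alpha_j-7,\ 1).
\]
At $t=10$, for instance, $u(t)^{-1}=\epsilon_1^2\epsilon_2^{-1}=-3+4\alpha_1$. So $\bm m(1/u(t))=(4,0)$, while $t\,\bm v_1(\bm z(t))\approx(4.0146,-0.0023)$. These values agree with the table in \cite{HR}.

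Now let $\Phi$ be a cubic field with a complex embedding, so that $k=r=1$. Take a unit $0<\epsilon<1$ with $\epsilon\Lambda=\Lambda$, and write $\sigma_2(\epsilon)=\epsilon^{-1/2}e^{i\phi}$. Equation \eqref{eq.system} gives
\[
\beta=-\frac{2}{\log\epsilon},\qquad\theta=\frac{\phi}{\pi\log\epsilon}.
\]
Along the scales $t_n=t_0\epsilon^{-n/2}$, the coordinate $\{\beta\log t_n\}$ is constant and the angle changes by $-\phi/2\pi$ at each step. The proportions are therefore governed by a rotation of the circle, as was found in \cite{BHJRS}.

\begin{thebibliography}{99}

\bibitem{BT} M.~V. Berry and M. Tabor, \emph{Level clustering in the regular spectrum}, Proc. R. Soc. Lond. A \textbf{356} (1977), 375--394.

\bibitem{BR} H. Bhowmik and R. Roeder, \emph{Gap vectors on the $m$-dimensional torus and the Boshernitzan--Dyson theorem}, arXiv:2612.43966.

\bibitem{B1} P.~M. Bleher, \emph{The energy level spacing for two harmonic oscillators with golden mean ratio of frequencies}, J. Stat. Phys. \textbf{61} (1990), 869--876.

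\bibitem{B2} P.~M. Bleher, \emph{The energy level spacing for two harmonic oscillators with generic ratio of frequencies}, J. Stat. Phys. \textbf{63} (1991), 261--283.

\bibitem{BHJRS} P.~M. Bleher, Y. Homma, L.~L. Ji, R.~K.~W. Roeder and J.~D. Shen, \emph{Nearest neighbor distances on a circle: multidimensional case}, J. Stat. Phys. \textbf{146} (2012), 446--465.

\bibitem{BS} Z.~I. Borevich and I.~R. Shafarevich, \emph{Number Theory}, Academic Press, New York, 1966.

\bibitem{DFH} K. Dhanda, J. Flynn and A. Haynes, \emph{A geometric proof of Peck's theorem}, arXiv:2609.29469.

\bibitem{DH} K. Dhanda and A. Haynes, \emph{Accumulation points of normalized approximations}, arXiv:2310.00173.

\bibitem{Hay} A. Haynes, \emph{Gaps theorems for linear forms with cubic coefficients}, arXiv:2610.07471.

\bibitem{HKSW} A. Haynes, H. Koivusalo, L. Sadun and J. Walton, \emph{Gaps problems and frequencies of patches in cut and project sets}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 65--85.

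\bibitem{HM} A. Haynes and J. Marklof, \emph{Higher dimensional Steinhaus and Slater problems via homogeneous dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 537--557.

\bibitem{HR} A. Haynes and R. Roeder, \emph{Level spacing statistics for the multi-dimensional quantum harmonic oscillator: algebraic case}, arXiv:2006.06157.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{The three gap theorem and the space of lattices}, Amer. Math. Monthly \textbf{124} (2017), 741--745.

\bibitem{OH} V. Oganesyan and D.~A. Huse, \emph{Localization of interacting fermions at high temperature}, Phys. Rev. B \textbf{75} (2007), 155111.

\bibitem{Peck} L.~G. Peck, \emph{Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. \textbf{67} (1961), 197--201.

\end{thebibliography}

\end{document}
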